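# Forgetting with a finite reservoir: the sharp correction to Landauer's erasure principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landauer's principle puts the heat generated in erasing a state $\rho$ at no less than $k_BT\,S(\rho)$. We determine how much more is needed when the reservoir has only $d$ levels. For a state of rank $r$ and a sufficiently small error probability $\epsilon$, the least heat over all reservoirs and all unitary interactions is

$$\frac{Q_{\min}}{k_BT}=S(\rho)+\frac{2\pi^2S(\rho)^2}{\Lambda^2}+O(\Lambda^{-3}),\qquad \Lambda=\ln d-\ln^*(1/\epsilon)\,\ln r ,$$

where $\ln^*$ is the iterated logarithm. For a memory of fixed size this improves the finite-size correction of Reeb and Wolf by an asymptotic factor $\pi^2$, and no larger factor is possible. We also treat partial erasure and show that all optimal reservoirs share one limiting energy distribution.

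## I. Introduction

Landauer observed in 1961 that a memory cannot be reset without heating its surroundings [1]. Plenio and Vitelli [2], building on an argument of Lubkin [3], made this observation the basis of an account of quantum information theory. Their central tool is the statement that the smallest entropy of erasure of a state $\rho$ is its von Neumann entropy $S(\rho)$. The heat bath in that statement is unlimited.

A finite reservoir makes erasure more expensive. Reeb and Wolf [4] proved that lowering the entropy of a memory by $s\ge0$, with a $d$-level reservoir at inverse temperature $\beta=1/k_BT$, generates heat

$$\beta Q\ \ge\ s+\frac{2s^2}{\ln^2(d-1)+4}. \tag{1}$$

For one bit and a reservoir of $N$ qubits the correction is about $2/N^2$. Successive swaps with independent qubits only achieve a correction of order $1/N$ [4,5]. Lipka-Bartosik and Perarnau-Llobet [6] then found an interacting reservoir that erases a maximally mixed qubit, with an error polynomially small in $N$, at a correction of about $2\pi^2/N^2$. This settled the exponent for one bit, but left a factor $\pi^2$ between the bound and the protocol.

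We will answer three questions:

1. What is the true finite-size correction, for an arbitrary state of the memory?
2. How does it depend on the reliability that we demand of the erasure?
3. What must a reservoir look like in order to attain it?

Section II states the answers and works through the example of one bit. Sections III and IV answer the first question with a lower bound and a matching construction. Sections V and VI answer the other two. The $\sin^2$ profile in our construction is taken from Ref. [6]. The matching lower bound, the extension to arbitrary states, the dependence on the error and the uniqueness of the profile are, to our knowledge, new.

## II. Erasing information into a finite reservoir

### A. Heat and entropy production

We use the setting of Ref. [4], with natural logarithms throughout. A memory with $m$ levels starts in the state $\rho$. A reservoir with at most $d$ levels starts, uncorrelated with the memory, in the thermal state $\tau=e^{-\beta H}/Z$, where $0<\beta<\infty$. A *process* applies a unitary $U$ to the pair and produces $\omega=U(\rho\otimes\tau)U^\dagger$. Both $H$ and $U$ are arbitrary.

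Let $\sigma$ and $\omega_R$ be the final states of memory and reservoir. The heat, the entropy removed from the memory and the entropy production are

$$Q=\mathrm{tr}\{H(\omega_R-\tau)\},\qquad s=S(\rho)-S(\sigma),\qquad \Sigma=\beta Q-s .$$

Write $\tau_1\ge\tau_2\ge\dots$ for the eigenvalues of $\tau$. Let $|a,j\rangle$ be the product eigenvectors of $\rho\otimes\tau$, with eigenvalues $p=\rho_a\tau_j$. Let $|b,i\rangle$ be those of $\sigma\otimes\tau$, with eigenvalues $q=\sigma_b\tau_i$, where $\sigma_0$ is the largest eigenvalue of $\sigma$. The numbers $P=|\langle b,i|U|a,j\rangle|^2$ form a doubly stochastic matrix. Summing over all four indices, we have

$$\sum P\,p\ln p=-S(\rho)-S(\tau),\qquad -\sum P\,p\ln q=S(\sigma)+S(\tau)+\beta Q .$$

Since $\sum Pp=\sum Pq=1$, it follows that

$$\Sigma=\sum P\,c(p,q),\qquad c(p,q)=p\ln\frac pq-p+q\ \ge 0. \tag{2}$$

Terms with $q=0$ have $Pp=0$ and are omitted. Equation (2) is the known identity between $\Sigma$ and the relative entropy $D(\omega\|\sigma\otimes\tau)$ [4,7], written in the classical form of Ref. [8]. It holds for every unitary, including those that create coherence or entanglement.

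### B. How much heat is needed?

Put $L=\ln d$. Define the tower $t_0=1$, $t_{l+1}=e^{t_l}$, and let $\ln^*x$ be the least $l$ with $t_l\ge x$. A process *erases $\rho$ with error $\epsilon$* if $\langle0|\sigma|0\rangle\ge1-\epsilon$ for a fixed standard state $|0\rangle$. We write $Q_{\min}(\rho,d,\epsilon)$ for the infimum of $Q$ over such processes.

> **Result 1.** (a) For every $m$ and $s_0>0$ there is a constant $C$ such that every process with $|s|\ge s_0$ obeys
> $$\Sigma\ \ge\ \frac{2\pi^2s^2}{L^2}-\frac{C}{L^3}. \tag{3}$$
> (b) For every $\rho$ and every $\sigma$ of full rank, the infimum of $\Sigma$ over processes turning $\rho$ exactly into $\sigma$ is $2\pi^2s^2/L^2+O(L^{-3})$ as $d\to\infty$.
>
> **Result 2.** Let $\rho$ have rank $r\ge2$, and put $\Lambda=\ln d-\ln^*(1/\epsilon)\ln r$. There are constants $C$ and $\Lambda_0$, depending only on $\rho$, such that for $\Lambda\ge\Lambda_0$ and $0<\epsilon\le\Lambda^{-4}$,
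> $$\left|\,\beta Q_{\min}(\rho,d,\epsilon)-S(\rho)-\frac{2\pi^2S(\rho)^2}{\Lambda^2}\right|\le\frac C{\Lambda^3}. \tag{4}$$
>
> **Result 3.** Take a sequence of processes with $m$ fixed, $|s|\ge s_0>0$, $d\to\infty$ and $\Sigma L^2/s^2\to2\pi^2$. Then the thermal distribution of $(\beta H+\ln Z)/L$ converges weakly to the density $2\sin^2(\pi v)$ on $[0,1]$. The heat capacity of the reservoir is $k_B\left(\frac1{12}-\frac1{2\pi^2}+o(1)\right)L^2$.

The dependence of $C$ on $m$ in (3) cannot be removed. A memory as large as the reservoir can be swapped with it, and the extremal states of Ref. [9] then attain (1) to leading order. The factor $\pi^2$ appears when the reservoir is much larger than the memory.

### C. Erasing one bit: a simple example

Take $\rho=\mathbb 1/2$ and a reservoir of $N$ qubits, and let $\epsilon=1-\sigma_0$. Divide the reservoir levels into blocks. Block $0$ is the level $j=1$, and block $l=1,\dots,N$ contains the levels $2^{l-1}<j\le2^l$. Let $w_l$ be the thermal weight of block $l$.

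For any $\lambda>0$ define the increasing sequence

$$u_0=-\ln2,\qquad u_1=2\lambda+\ln2-1,\qquad u_{l+1}=\lambda+e^{u_l}-1\quad(l\ge1). \tag{5}$$

Attach the number $u=u_l$ to the final vectors $|0,i\rangle$ with $i$ in block $l$, and $u=u_{N+1}$ to all vectors $|1,i\rangle$. From $c(p,qe^u)\ge0$ we get $c(p,q)\ge pu-q(e^u-1)$, which we insert in (2).

The sum $\sum Ppu$ is smallest when the largest values of $p$ meet the smallest values of $u$. Each $\tau_j/2$ occurs twice among the $p$. This arrangement therefore shares $w_0$ equally between $u_0$ and $u_1$, and pairs $w_l$ with $u_{l+1}$ for $l\ge1$. Hence

$$\Sigma\ge w_0\frac{u_0+u_1}2+\sum_{l=1}^Nw_lu_{l+1}-\sum_{l=0}^Nw_l(e^{u_l}-1)-\epsilon e^{u_{N+1}} .$$

By (5) every $w_l$ has the coefficient $\lambda$. The reservoir drops out, and for all $N$, $\epsilon$ and $\lambda$ we obtain

$$\Sigma\ \ge\ \lambda-\epsilon\,e^{u_{N+1}}. \tag{6}$$

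For instance, $N=4$ and $\lambda=0.2$ give $u_5<1.73$ and so $\Sigma\ge0.2-6\epsilon$. The correction in (1) is below $0.085$ in this case.

The recursion also suggests the form of the general answer. While $u$ is small it resembles $du/dl=\lambda+u^2/2$, whose solution needs about $\pi\sqrt{2/\lambda}$ steps to get past zero. After that $u$ grows like a tower, and about $\ln^*(1/\epsilon)$ further steps make (6) useless. We now turn this picture into a proof for every state.

## III. The heat that cannot be avoided

### A. Slowly varying test functions

For a general state there are no convenient blocks, so we attach a number to each eigenvalue instead. Put $x_j=-\ln\tau_j$. Let $Y_\rho$ be the random variable equal to $-\ln\rho_a$ with probability $\rho_a$, and define $Y_\sigma$ likewise. Their means are $S(\rho)$ and $S(\sigma)$. Each of their moments is bounded in terms of $m$, because $z$ times any power of $|\ln z|$ is bounded on $(0,1]$. We set

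$$\gamma=\langle Y_\rho^2\rangle-\langle Y_\sigma^2\rangle,\qquad J=\sum_{p\ge e^2q}P\,p\ln\frac pq\ \ge0 .$$

The quantity $J$ collects the strongly irreversible transitions and will be needed in section V.

Consider a three times continuously differentiable function $\phi$ and a positive function $\eta$ on the real line, such that

$$|\phi|\le B\eta,\quad|\phi'|\le B\eta^2,\quad|\phi''|\le B\eta^3,\quad|\phi'''|\le B\eta^4,\quad \eta(x+y)\le(1+B|y|)\,\eta(x). \tag{7}$$

**Lemma 1.** *There are $\eta_0>0$ and $C_0$, depending only on $B$ and $m$, such that if $\eta\le\eta_0$ everywhere, then every process obeys*

$$\Sigma\ge\frac J4+\sum_j\tau_jR(x_j),\qquad R=s\phi'-\frac{\phi^2}2+\frac\gamma2\phi''+\big(1-S(\sigma)\big)\phi\phi'-\frac{\phi^3}6-C_0\eta^4. \tag{8}$$

*Proof.* Let $\psi=e^\phi-1-\phi\phi'+C_1\eta^4$. We first show that, for large $C_1$ and small $\eta_0$,

$$c(p,q)\ge p\,\phi(-\ln p)-q\,\psi(-\ln q)+\tfrac14\,p\ln(p/q)\,\mathbf 1[p\ge e^2q]. \tag{9}$$

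For $p=0$ this only asks that $\psi\ge-1$, which holds for small $\eta_0$. Otherwise put $x=-\ln q$ and $u=\ln(p/q)$, and evaluate functions at $x$ unless indicated. After division by $q$, inequality (9) becomes

$$c(e^u,e^\phi)+C_1\eta^4\ \ge\ e^u\big[\phi(x-u)-\phi\big]+\phi\phi'+\tfrac14ue^u\,\mathbf 1[u\ge2].$$

There are three cases.

1. If $|u|<2$, put $v=u-\phi$. Then $c(e^u,e^\phi)=e^u(e^{-v}-1+v)\ge c_1v^2$ for an absolute constant $c_1>0$. By (7) the right side is $-v\phi'+O(\eta^2u^2)=-v\phi'+O(\eta^2v^2+\eta^4)$. Since $|v\phi'|\le c_1v^2/2+O(\eta^4)$, the inequality holds.
2. If $u\le-2$, the left side is at least $1-3e^{-2}-O(\eta_0)$, and the right side is $O(\eta_0)$.
3. If $u\ge2$, the left side is at least $e^u(u-1-O(\eta_0))$, and the right side is at most $e^u(u/4+O(\eta_0))$. This suffices because $3u/4-1\ge1/2$.

Now insert (9) in (2). As $P$ is doubly stochastic,

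$$\Sigma\ge\frac J4+\sum_j\tau_j\Big[\langle\phi(x_j+Y_\rho)\rangle-\langle\psi(x_j+Y_\sigma)\rangle\Big].$$

We have $\psi=\phi+\phi^2/2+\phi^3/6-\phi\phi'+O(\eta^4)$. In the shift $Y$, expand $\phi$ to second order, $\phi^2$ to first order, and $\phi^3$ and $\phi\phi'$ to zeroth order. By (7) every remainder is $O(\eta(x)^4(1+Y)^7)$, whose mean is $O(\eta(x)^4)$. Thus

$$\langle\phi(x+Y_\rho)\rangle=\phi+S(\rho)\phi'+\tfrac12\langle Y_\rho^2\rangle\phi''+O(\eta^4),$$

$$\langle\psi(x+Y_\sigma)\rangle=\phi+S(\sigma)\phi'+\tfrac12\langle Y_\sigma^2\rangle\phi''+\tfrac12\phi^2+\big(S(\sigma)-1\big)\phi\phi'+\tfrac16\phi^3+O(\eta^4).$$

Subtracting gives (8). ∎

### B. Choosing the test function

As in the example, we want $R\ge\lambda$ on as long an interval as possible. Assume $|s|\ge s_0$. For the rest of section III, constants depend only on $m$ and $s_0$.

Take parameters $K\ge1$, $0<\delta\le1/(2K)$ and $0<\lambda\le\delta^2$, and define

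$$\eta^2=\lambda+\frac{\phi^2}2,\qquad F(\phi)=\eta^2+\frac{\phi^3}6+\kappa\phi\eta^2+K\eta^4,\qquad\kappa=-\frac\gamma{2s^2}-\frac{1-S(\sigma)}s .$$

Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Let $\phi$ solve

$$s\phi'=G(\phi):=\chi(\phi/\delta)F(\phi),\qquad\phi(x_1)=-\delta\,\mathrm{sgn}(s). \tag{10}$$

The solution exists for all $x$ and has $|\phi|\le2\delta$, so $\eta\le\sqrt3\,\delta<1$.

We first check (7). Both $K$ and $1/\delta$ are at most $\sqrt3/\eta$. Therefore

$$F=\eta^2+O(\eta^3),\quad \frac{dF}{d\phi}=\phi+O(\eta^2),\quad G=O(\eta^2),\quad \frac{dG}{d\phi}=O(\eta),\quad \frac{d^2G}{d\phi^2}=O(1),$$

with constants independent of $K$, $\delta$ and $\lambda$. Differentiating (10) gives the derivative bounds in (7). The last condition follows from $\eta<1$ and $(1/\eta)'=-\phi\phi'/(2\eta^3)=O(1)$. So (7) holds with $B$ independent of the three parameters.

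Where $|\phi|\le\delta$ we have

$$s\phi'=F,\qquad \phi''=\phi\eta^2/s^2+O(\eta^4),\qquad \phi\phi'=\phi\eta^2/s+O(\eta^4).$$

By the choice of $\kappa$ the terms of third order in $R$ cancel. What remains is $R=\lambda+K\eta^4+O(\eta^4)$, with a constant that is still independent of $K$.

Now fix $K$ so large that $R\ge\lambda+\eta^4$ wherever $|\phi|\le\delta$. Then fix $\delta$ so small that Lemma 1 applies and $F\ge\eta^2/2$. Where $|\phi|>\delta$ we use only the boundedness of $R$, in the form $R\ge\lambda-C_2$.

The solution crosses the range $|\phi|\le\delta$ on an interval that starts at $x_1$ and has length

$$|s|\int_{-\delta}^\delta\frac{d\phi}F=|s|\int_{-\delta}^\delta\left[\frac1{\eta^2}-\frac{\phi^3/6+\kappa\phi\eta^2}{\eta^4}+O(1)\right]d\phi\ \ge\ \pi|s|\sqrt{\frac2\lambda}-C_3 .$$

Here the middle term is odd and integrates to zero, while $\int_{-\infty}^\infty d\phi/\eta^2=\pi\sqrt{2/\lambda}$.

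Given any sufficiently large $\ell$, choose $\lambda=2\pi^2s^2/(\ell+C_3)^2$. Then $R\ge\lambda$ on $[x_1,x_1+\ell]$, and $R(x_1)\ge\lambda+\delta^4/4$. All $x_j$ are at least $x_1$, so Lemma 1 gives

$$\Sigma\ge\frac{2\pi^2s^2}{(\ell+C_3)^2}+\frac{\delta^4}4\tau_1+\frac J4-C_2\sum_{j:\,x_j>x_1+\ell}\tau_j . \tag{11}$$

### C. Counting the levels

Let $W(n)=\sum_{j>n}\tau_j$ for real $n\ge0$. Given a large number $M$, put $w=M^3\tau_1$ and $\ell=M+\ln(1+w)$. Then $x_1+\ell\ge M+3\ln M$, so every term of the last sum in (11) is below $e^{-M}M^{-3}$. That sum is therefore at most $M^{-3}+W(e^M)$.

By the convexity of $\ell^{-2}$, the first two terms of (11) add up to at least

$$\frac{2\pi^2s^2}{M^2}+\frac1{M^3}\left[\frac{\delta^4}4w-4\pi^2s^2\big(\ln(1+w)+C_3\big)\right].$$

The square bracket is bounded below uniformly in $w\ge0$. For all $M$ above a constant $M_0$ we conclude that

$$\Sigma\ \ge\ \frac{2\pi^2s^2}{M^2}-\frac{C_4}{M^3}+\frac J4-C_2W(e^M). \tag{12}$$

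With $M=L$ we have $W(e^M)=0$, and (3) follows. For $L\le M_0$ it follows from $\Sigma\ge0$ after enlarging $C$. This proves Result 1(a).

## IV. How to build an optimal reservoir

### A. The spectrum

In this section $\rho$ and $\sigma$ are fixed, and constants may depend on them. Take a large integer $n$, put $\ell=\ln n$, and define for all real $x$

$$f(x)=1+\Big(\frac\ell{2\pi}\Big)^2\sin^2\frac{\pi x}\ell .$$

Since $f'^2=(f-1)\cos^2(\pi x/\ell)$, we have $|f'|\le f/2$, so $e^xf(x)$ is increasing. We define the eigenvalues $E_j$ of $\beta H$ by

$$e^{E_j}f(E_j)=j,\qquad j=1,\dots,n. \tag{13}$$

They run from $E_1=0$ to $E_n=\ell$. The Boltzmann weights $f(E_j)/j$ combine the $1/j$ spectrum used by van Dam and Hayden to embezzle entanglement [10] with the profile of Ref. [6]. Comparing the sum with an integral gives

$$Z=\sum_{j=1}^ne^{-E_j}\ge\int_0^\ell(f+f')\,dx\ge\frac{\ell^3}{8\pi^2}. \tag{14}$$

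### B. The cost of sorting

As is usual in cooling problems [6,11], our unitary will match eigenvalues in order of size. Let $\alpha_1^\rho\le\alpha_2^\rho\le\dots$ be the ordered list of the numbers $E_j-\ln\rho_a$ with $\rho_a>0$. Define $\alpha_i^\sigma$ likewise. Neither state needs to have full rank here.

**Lemma 2.** *All entries of both lists with index $i>n-m$ equal $\ell+O(1)$, and*

$$\sum_{i=1}^nc\big(e^{-\alpha_i^\rho},e^{-\alpha_i^\sigma}\big)\le\frac{s^2\ell}4+O(1). \tag{15}$$

*Proof.* We first replace the sum by an integral. Let $f_\rho(x)=\langle f(x-Y_\rho)\rangle$ and $\mu_\rho(x)=e^xf_\rho(x)$. The derivative of $\ln\mu_\rho$ lies in $[\frac12,\frac32]$, so $\mu_\rho$ has an inverse $\xi_\rho$ with $0<\xi_\rho'(v)\le2/v$. We use the same notation for $\sigma$.

The function $f$ changes by a bounded factor over a bounded distance, and $f(0)=f(\ell)=1$. Therefore

$$\xi_\rho(1)=O(1),\qquad\xi_\rho(n)=\ell+O(1),\qquad\xi_\rho-\xi_\sigma=O(1).$$

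By (13), the number of entries $\alpha_i^\rho\le x$ is $\sum_a\min\{n,\lfloor\rho_ae^xf(x+\ln\rho_a)\rfloor\}$. This is at most $\mu_\rho(x)$, and for $x\le\ell$ it is at least $\mu_\rho(x)-m$. Since $\mu_\rho(\ell)\ge n$, we obtain

$$\alpha_i^\rho\ge\xi_\rho(i)\ \text{ for all }i,\qquad\alpha_i^\rho\le\xi_\rho(i+m)\ \text{ for }i\le n-m.$$

No entry exceeds $\ell+O(1)$, so the first claim follows. In particular the last $m$ terms of (15) are $O(1/n)$.

For $i\le n-m$ and $v\in[i,i+1]$ we have $\alpha_i^\rho-\xi_\rho(v)=O(1/i)$, and likewise for $\sigma$. Near these points the gradient of $c(e^{-\alpha},e^{-\alpha'})$ with respect to $(\alpha,\alpha')$ is of order

$$e^{-\xi_\rho(v)}=\frac{f_\rho(\xi_\rho(v))}v=O\Big(\frac{1+\ln^2i}i\Big),$$

because $f(x)\le1+x^2/4$ and $-O(1)\le\xi_\rho(v)\le\ln v$. The errors $O((1+\ln^2i)/i^2)$ are summable. Up to $O(1)$, the sum in (15) is thus $\int_1^nc(e^{-\xi_\rho(v)},e^{-\xi_\sigma(v)})\,dv$.

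Substitute $v=\mu_\sigma(x)$ and put $u(x)=x-\xi_\rho(v)$. The limits become $O(1)$ and $\ell+O(1)$, and the new integrand is bounded near them. Up to another $O(1)$ we are left with

$$\int_0^\ell(f_\sigma+f_\sigma')\,c(e^u,1)\,dx,\qquad\text{where}\quad u=\ln f_\rho(x-u)-\ln f_\sigma(x). \tag{16}$$

To evaluate this, put $\theta=f^{-1/2}\le1$. From the explicit form of $f$,

$$g_1:=f'/f=O(\theta),\qquad g_2:=f''/f=O(\theta^2),\qquad f'''/f=O(\theta^3).$$

The map $u\mapsto u-\ln f_\rho(x-u)$ has slope at least $\frac12$, so $|u|\le2|\ln f_\rho(x)-\ln f_\sigma(x)|=O(\theta)$. Taylor's formula gives

$$f_\rho(x-u)/f(x)=1-\big(u+S(\rho)\big)g_1+\tfrac12\langle Y_\rho^2\rangle g_2+O(\theta^3),$$

$$f_\sigma(x)/f(x)=1-S(\sigma)g_1+\tfrac12\langle Y_\sigma^2\rangle g_2+O(\theta^3).$$

Both ratios are bounded above and away from zero. Taking logarithms, we find $u=-sg_1+\kappa_1g_1^2+\kappa_2g_2+O(\theta^3)$, with coefficients that depend only on $\rho$ and $\sigma$. We also have

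$$c(e^u,1)=\tfrac12u^2+\tfrac13u^3+O(\theta^4),\qquad f_\sigma+f_\sigma'=f\big[1+(1-S(\sigma))g_1+O(\theta^2)\big].$$

The integrand of (16) is therefore

$$\frac{s^2}2\frac{f'^2}f+f\,(\kappa_3g_1^3+\kappa_4g_1g_2)+O(1/f),$$

again with constant coefficients.

The middle term changes sign under $x\to\ell-x$ and integrates to zero. The last term integrates to $O(1)$, since $f\ge1+\min(x,\ell-x)^2/\pi^2$ on $[0,\ell]$. Finally $\int_0^\ell f'^2/f\le\int_0^\ell\cos^2(\pi x/\ell)\,dx=\ell/2$. ∎

### C. Reaching the target exactly

Let $\sigma$ have full rank, take $n=\lfloor d/m\rfloor$, and let $\tau$ be the thermal state of (13). Map the eigenvectors of $\rho\otimes\tau$ to those of $\sigma\otimes\tau$ in order of decreasing eigenvalue, and call the resulting state $\tilde\omega$.

Then $Z\,D(\tilde\omega\|\sigma\otimes\tau)$ is the sum (15) plus $(m-1)n$ further terms. Each of these is $O(1/n)$, by the first part of Lemma 2 and by $c(0,q)=q$. With (14) we get

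$$D(\tilde\omega\|\sigma\otimes\tau)\le\frac{2\pi^2s^2}{\ell^2}+O(\ell^{-3}).$$

The memory need not yet be exactly in the state $\sigma$. We therefore give the reservoir a second part, with $m$ levels and thermal state $\sigma$, and finish by swapping that part with the memory. The memory ends in $\sigma$, while the whole reservoir passes from $\sigma\otimes\tau$ to $\tilde\omega$. Since $S(\tilde\omega)=S(\rho)+S(\tau)$,

$$\beta Q=-\mathrm{tr}\{(\tilde\omega-\sigma\otimes\tau)\ln(\sigma\otimes\tau)\}=s+D(\tilde\omega\|\sigma\otimes\tau).$$

The reservoir has $mn\le d$ levels, and $\ell=L+O(1)$. Together with (3), or with $\Sigma\ge0$ if $s=0$, this proves Result 1(b) and answers our first question.

## V. Erasure revisited: the price of reliability

A state of full rank cannot be made exactly pure with a finite reservoir at positive temperature [4]. We now find what it costs to come close. In this section $\rho$ has rank $r\ge2$, we write $k=\ln^*(1/\epsilon)$, and constants depend only on $\rho$.

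### A. A tower of levels is sufficient

Rotate the memory so that $\rho$ is diagonal and supported on $|0\rangle,\dots,|r-1\rangle$. Take the levels (13) with $n=\lfloor d/r^k\rfloor$, so that $\ell=\Lambda+O(1)$. Above them place $k$ blocks. Block $l$ consists of the levels $nr^{l-1}<i\le nr^l$, all with

$$E_i=\ell+l\ln r+2\ln t_l .$$

There are $nr^k\le d$ levels in all, and the Boltzmann weights of block $l$ add up to at most $t_l^{-2}$. The full partition function $Z'$ satisfies $Z'\ge Z\ge1$.

The unitary is a permutation in three parts. We list the contribution of each part to $Z'\beta Q$.

1. The $rn$ vectors $|a,j\rangle$ with $j\le n$ go, in order of decreasing weight, to $|0,i\rangle$ with $i\le rn$. They contribute
$$S(\rho)Z+\sum_{i\le rn}e^{-\alpha_i^\rho}(E_i-\alpha_i^\rho)\ \le\ S(\rho)Z+\sum_{i\le rn}c\big(e^{-\alpha_i^\rho},e^{-E_i}\big),$$
because $\sum_{i\le rn} e^{-\alpha_i^\rho}=Z\le\sum_{i\le rn}e^{-E_i}$. Apply Lemma 2 with a pure $\sigma$, and note that block 1 has energy $\ell+O(1)$. The last sum is then at most $S(\rho)^2\ell/4+O(1)$.

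2. For $1\le l<k$, the vectors $|a,j\rangle$ with $j$ in block $l$ go to the equally numerous vectors $|0,i\rangle$ with $i$ in block $l+1$. They contribute at most $\sum_l(\ln r+2t_l)/t_l^2=O(1)$, uniformly in $k$.

3. The $(r-1)nr^k$ vectors with $j$ in block $k$ go to the vectors $|b,i\rangle$ with $1\le b<r$. Their contribution is at most zero, since block $k$ has the highest energy.

Only the third part fails to reset the memory, and its probability is at most $t_k^{-2}\le\epsilon$. Dividing by $Z'$ and using (14), we obtain

$$\beta Q\le S(\rho)+\frac{2\pi^2S(\rho)^2}{\Lambda^2}+O(\Lambda^{-3}). \tag{17}$$

### B. A tower of levels is necessary

Consider any process that erases $\rho$ with error $\epsilon\le\Lambda^{-4}$. Then $\sigma_0\ge1-\epsilon$, so $S(\sigma)=O(\Lambda^{-4}\ln\Lambda)$. For large $\Lambda$, inequality (12) therefore applies with $s_0=S(\rho)/2$. We will show that it can be used with $M=\Lambda+O(1)$ in place of $M=L$.

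For real $n\ge0$, let $\Pi(n)$ be the final probability of lying outside the span of the vectors $|b,i\rangle$ with $b=0$ and $i\le n$. We estimate it in two ways.

That span can hold no more than the sum of the $\lfloor n\rfloor$ largest eigenvalues $\rho_a\tau_j$. Among these, one of the $r$ indices with $\rho_a>0$ occurs at most $n/r$ times. Hence $\Pi(n)\ge\rho_{\min}W(n/r)$, where $\rho_{\min}$ is the smallest non-zero eigenvalue of $\rho$.

On the other hand, the vectors with $b\ne0$ carry probability at most $\epsilon$. Fix $z\ge e^2$ and consider the transitions into $|0,i\rangle$ with $i>n$. Those with $p<zq$ carry at most $zW(n)$, and those with $p\ge zq$ carry at most $J/\ln z$. Therefore

$$\rho_{\min}W(n/r)\le\epsilon+zW(n)+\frac J{\ln z}. \tag{18}$$

Put $V_l=W(d/r^l)/(J+\Lambda^{-3})$. Since $\epsilon\Lambda^3\le\epsilon^{1/4}$, we have

$$V_0=0,\qquad\rho_{\min}V_{l+1}\le\epsilon^{1/4}+zV_l+\frac1{\ln z}.$$

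We claim that, for a sufficiently large integer constant $h_0$,

$$V_l\le t_{k-1-l}^{-1/2}\qquad\text{for }0\le l\le k-1-h_0. \tag{19}$$

This is clear for $l=0$. Suppose it holds for some $l$ with $h:=k-1-l>h_0$, and choose $z=t_h^{1/4}$. We have $\epsilon<1/t_h$ because $h<k$, and $\ln z=t_{h-1}/4$. So

$$V_{l+1}\le\frac1{\rho_{\min}}\Big(2e^{-t_{h-1}/4}+\frac4{t_{h-1}}\Big)\le t_{h-1}^{-1/2},$$

provided $h_0$ is large. This proves (19).

Choose $h_0$ so that also $C_2t_{h_0}^{-1/2}\le1/4$, and take $M=\Lambda+(h_0+1)\ln r$. Then $e^M=d/r^{k-1-h_0}$. If $k-1-h_0<0$, then $W(e^M)=0$. Otherwise (19) applies. In both cases

$$C_2W(e^M)\le\tfrac14(J+\Lambda^{-3}).$$

The term $J/4$ in (12) cancels the first part of this loss, which leaves $\Sigma\ge2\pi^2s^2/\Lambda^2-O(\Lambda^{-3})$. Since $\beta Q=s+\Sigma$ and $s=S(\rho)-O(\Lambda^{-3})$, this matches (17). Result 2 is proved.

### C. How large must the reservoir be?

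Suppose that we can afford the heat $k_BT(S(\rho)+\Delta)$, where $\Delta$ is small, and that we demand an error $\epsilon\le\Delta^3$. The correction $2\pi^2S(\rho)^2/\Lambda^2$ equals $\Delta$ at $\Lambda=\pi S(\rho)\sqrt{2/\Delta}$. Near this value the conditions of Result 2 hold. Moving $\Lambda$ up or down by a large enough constant changes the correction by more than the error term in (4).

As $Q_{\min}$ does not increase with $d$, the smallest adequate reservoir has

$$\ln d_{\min}=\pi S(\rho)\sqrt{\frac2\Delta}+\ln^*(1/\epsilon)\,\ln r+O(1). \tag{20}$$

This answers our second question. Efficiency and reliability make additive demands on the size of the reservoir. The first is governed by the entropy of the state and the second by its rank. For one unbiased bit, $\pi\sqrt{2/\Delta}+\ln^*(1/\epsilon)$ qubits are necessary and sufficient, up to a bounded number.

The slow growth in $1/\epsilon$ does not conflict with forms of the third law that limit the work available in a single run [12]. We have limited only the mean heat, and the top block in section V A lies more than $k_BT\ln(1/\epsilon)$ above the ground state.

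## VI. What does an optimal reservoir look like?

Take a sequence of processes as in Result 3. Let $X$ equal $x_j$ with probability $\tau_j$, so that $X$ has the thermal distribution of $\beta H+\ln Z$. We have $X\ge0$ and $\Pr(X>L+y)\le de^{-L-y}=e^{-y}$. Every subsequence therefore has a further subsequence along which $X/L$ converges, together with its moments, to a probability measure $\nu$ on $[0,1]$.

Let $g$ be any smooth function of compact support. Lemma 1 with $\phi(x)=(s/L)\,g(x/L)$ and $\eta=1/L$ gives

$$\Sigma\ge\frac{s^2}{L^2}\Big\langle g'(X/L)-\tfrac12g(X/L)^2\Big\rangle-O(L^{-3}).$$

In the limit, $\int(g'-g^2/2)\,d\nu\le2\pi^2$. Optimizing over multiples of $g$, we find

$$I(\nu):=\sup_g\frac{\left(\int g'\,d\nu\right)^2}{\int g^2\,d\nu}\le4\pi^2 .$$

This is Huber's variational definition of the Fisher information. His theorem [13] states that $I(\nu)$ is finite exactly when $\nu$ has an absolutely continuous density $h$ on the real line with $\int h'^2/h<\infty$, and that $I(\nu)$ then equals this integral.

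Consequently $\varphi=\sqrt h$ vanishes at $0$ and $1$, and it satisfies $\int_0^1\varphi^2=1$ and $\int_0^1\varphi'^2\le\pi^2$. Wirtinger's inequality, which is the ground state problem of a particle in a box, gives $\int_0^1\varphi'^2\ge\pi^2$. Equality forces $\varphi=\sqrt2\sin\pi v$. Every limit point thus has the density $2\sin^2\pi v$, and the whole sequence converges to it.

The variance of this density is $\frac1{12}-\frac1{2\pi^2}$, and the heat capacity is $k_B\,\mathrm{Var}X$. This proves Result 3 and answers our last question.

The argument also locates the factor $\pi^2$. To leading order, (1) corresponds to allowing only linear functions $g$ and bounding the variance on $[0,1]$ by $1/4$. That yields $I\ge4$, whereas the true minimum is $4\pi^2$. The same mechanism underlies the $\pi$-corrected Heisenberg limit of phase estimation [14]. It also accounts for the observation in Ref. [6] that the reservoir of largest heat capacity is a poor eraser.

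## VII. Conclusion

We started from the minimal entropy of erasure $S(\rho)$ of Ref. [2] and found the next term for a reservoir of finite size. A slowly varying test function showed that removing entropy $s$ from a fixed memory generates an extra heat of at least $2\pi^2s^2k_BT/\ln^2d$, to leading order. An explicit spectrum attained this value for every initial state and every target of full rank. In particular, the constant of the one-bit protocol of Ref. [6] is optimal. A demand for error $\epsilon$ effectively divides the dimension of the reservoir by $r^{\ln^*(1/\epsilon)}$. Finally, every sequence of reservoirs that attains the constant $2\pi^2$ has the same limiting energy distribution.

Some matters remain open. Apart from the explicit bound (6), our estimates are asymptotic, and we have not computed the coefficient of the third-order term. We have kept the memory fixed, so the passage from the constant $2\pi^2$ to the constant $2$, as the memory grows to the size of the reservoir, is not described. We have also allowed arbitrary Hamiltonians and unitaries. The lower bounds hold under any restriction of these, but we do not know how closely they can be approached with local interactions or in a limited time.

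## References

[1] R. Landauer, IBM J. Res. Dev. **5**, 183 (1961).

[2] M. B. Plenio and V. Vitelli, Contemp. Phys. **42**, 25 (2001); arXiv:quant-ph/0103108.

[3] E. Lubkin, Int. J. Theor. Phys. **26**, 523 (1987).

[4] D. Reeb and M. M. Wolf, New J. Phys. **16**, 103011 (2014); arXiv:1306.4352.

[5] P. Taranto, P. Lipka-Bartosik, N. A. Rodríguez-Briones, M. Perarnau-Llobet, N. Friis, M. Huber and P. Bakhshinezhad, arXiv:2404.06649.

[6] P. Lipka-Bartosik and M. Perarnau-Llobet, Phys. Rev. Lett. **135**, 170404 (2025); arXiv:2411.00944.

[7] M. Esposito, K. Lindenberg and C. Van den Broeck, New J. Phys. **12**, 013013 (2010).

[8] M. Nussbaum and A. Szkoła, Ann. Statist. **37**, 1040 (2009).

[9] D. Reeb and M. M. Wolf, IEEE Trans. Inf. Theory **61**, 1458 (2015).

[10] W. van Dam and P. Hayden, Phys. Rev. A **67**, 060302(R) (2003).

[11] M. H. Mohammady, M. Mohseni and Y. Omar, New J. Phys. **18**, 015011 (2016); arXiv:1510.02062.

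[12] L. Masanes and J. Oppenheim, Nat. Commun. **8**, 14538 (2017).

[13] P. J. Huber, *Robust Statistics* (Wiley, New York, 1981), section 4.4.

[14] W. Górecki, R. Demkowicz-Dobrzański, H. M. Wiseman and D. W. Berry, Phys. Rev. Lett. **124**, 030501 (2020).
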